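\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\allowdisplaybreaks

\begin{document}
\title{The Capacity of $T$-Private Information Retrieval\\ with Adaptive Requests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study private information retrieval by a user who comes back for more. Each of $N$ databases stores the same $K$ messages, and the user starts with $M$ of them. It requests $P$ more, one after another, and must decode each before the next request is known. Everything downloaded earlier may serve as side information. Any $T$ databases must learn nothing about the requests or the initial side information. We prove that the capacity is $P/(P+\tau+\tau^2+\cdots+\tau^{K-M-P})$, where $\tau=\frac{PT}{N+(P-1)T}$. This holds for all parameters, and the converse covers nonlinear and interactive schemes. The case $P=1$ is the theorem of Chen, Wang and Jafar on private side information. For requests that arrive in batches, we find the capacity in two ranges that extend the solved cases of multi-message PIR to any number of batches. We also solve the problem for a user who does not plan ahead and minimizes each download in turn. For $T<N$, its $s$-th request costs exactly $\Pr\{\mathrm{Bin}(K-M,1-T/N)\ge s\}/(1-T/N)$ message lengths.
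\end{abstract}

\section{Introduction}
Private information retrieval (PIR) \cite{CKGS} lets a user fetch one of $K$ messages from $N$ replicated databases without disclosing which one. Its capacity is the largest number of desired bits obtainable per downloaded bit when the messages are long. Write $\Psi(A,n)=(1+A+\cdots+A^{n-1})^{-1}$. Sun and Jafar proved that the capacity is $\Psi(1/N,K)$ \cite{SJ}, that it becomes $\Psi(T/N,K)$ when any $T$ databases may collude \cite{SJT}, and that several rounds of communication do not raise it \cite{SJM}. Yao, Liu and Kang treated arbitrary collusion patterns \cite{YLK}.

Much later work asks what side information is worth. Tandon \cite{Tandon} solved the case of a cache known to the databases. Kadhe et al.\ \cite{Kadhe} introduced side information that is unknown to them. Chen, Wang and Jafar \cite{CWJ} showed that $M$ cached messages whose identities must stay private give capacity $\Psi(T/N,K-M)$. Wei, Banawan and Ulukus \cite{WBU} let each database know the cached messages that it supplied. In all of these models the side information comes at no charge and is used for one retrieval.

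The most natural source of side information is the user's own history with the same databases. That history contains the messages already retrieved, and also all the interference that was downloaded to hide them. Each database knows a different part of this interference, so it is neither public nor private. The user may also download extra symbols now in order to save later. The question is then the least total download that serves a sequence of requests.

If all the requests are known in advance, this is multi-message PIR. Banawan and Ulukus \cite{BU} found its capacity for $T=1$ when the number of requests divides $K$ or is at least $K/2$, and Shariatpanahi et al.\ \cite{SSM} added private side information. For other parameters it is open; see \cite{HWS,IH} for recent schemes. But a user who follows links or searches an index does not know its requests in advance. Kazemi et al.\ \cite{KKHS} studied successive requests to a single database, with each request protected individually. In cryptography, offline/online PIR \cite{CK,ISW} serves adaptive requests from prefetched hints, with costs determined up to constant or logarithmic factors. To our knowledge, the capacity with adaptive requests was not known even for two databases, three messages and two requests.

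Our first contribution is this capacity, for all $K,M,N,T$ and any number $P$ of requests. An optimal user buys its side information first. It downloads a carefully proportioned set of sums before any request arrives, and after that it downloads no interference at all. Our second contribution treats requests that arrive in batches. It implies that adaptive requests cost strictly more than a single batch, apart from degenerate cases, even where the capacity for a single batch is unknown. Our third contribution is the exact cost of each request for a user who never pays now to save later.

We build on several known ideas. Sums of symbols under random precoding, and the use of Han's inequality, are from \cite{SJT}. The removal of known sums by an MDS code is from \cite{CWJ}. The recursion that counts sums for a batch, and the use of MDS combinations for large batches, adapt \cite{BU}. The indexing of symbols by subsets in Section~\ref{sec:greedy} is that of private computation \cite{SJC}. The new ingredients are a converse that compares request sequences sharing a common past, a scheme that reuses one set of hints for all requests, and a lattice-path formula for the rank of a tensor product of schemes. We do not settle the open cases of multi-message PIR with a single batch.

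Section~\ref{sec:model} defines the problem and Section~\ref{sec:results} states the results. They are proved in Sections~\ref{sec:main} and~\ref{sec:greedy}, and Section~\ref{sec:concl} concludes.

{\it Notation:} Random variables are in bold. We write $[n]=\{1,\dots,n\}$, $\bm W_U=(\bm W_k)_{k\in U}$ and $\overline U=[K]\setminus U$. Throughout,
\begin{equation}
K'=K-M,\qquad t=\frac TN,\qquad \tau=\frac{PT}{N+(P-1)T}.
\end{equation}

\section{Problem Statement}\label{sec:model}
The problem has parameters $(K,M,N,T,P,B)$, with $1\le T\le N$ and $PB\le K'$. Every database stores $\bm W_1,\dots,\bm W_K$, which are independent strings of $L$ uniform bits. The user knows $\bm W_S$ for a set $S$ of size $M$, and has private randomness $\bm\Gamma$ independent of the messages. Its requests are disjoint subsets $\Theta_1,\dots,\Theta_P$ of $[K]\setminus S$, each of size $B$. The basic case is $B=1$.

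Communication takes place in \emph{stages} $0,1,\dots,P$. The user learns $\Theta_s$ at the start of stage $s$. Stage $0$ precedes all requests; it can always be merged into stage $1$. Each stage has a fixed finite number of \emph{rounds}, and rounds are numbered consecutively across stages.

In round $r$ of stage $s$ the user sends a query $\bm Q_{n,r}$ to each database $n$. The query is a function of $\bm\Gamma$, $S$, $\bm W_S$, $\Theta_1,\dots,\Theta_s$ and all earlier answers. The answer $\bm A_{n,r}$ is a function of the messages and of the queries that database $n$ has received so far. Those queries determine its length. All alphabets are finite. We write $\bm A^{s}$ for all the answers in stages $0$ to $s$, and $\bm Q_\cT,\bm A_\cT$ for all the queries and answers of the databases in $\cT$.

At the end of stage $s$ the user must recover $\bm W_{\Theta_s}$, with an error probability that tends to zero as $L\to\infty$. By Fano's inequality, for every $S$ and every request sequence,
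\begin{equation}\label{eq:correct}
\text{[Correctness]}\qquad H(\bm W_{\Theta_s}\mid \bm A^{s},\bm\Gamma,\bm W_S)=o(L).
\end{equation}
For every $\cT\subseteq[N]$ with $|\cT|=T$ we require\footnote{This also protects requests that are chosen as functions of $\bm W_S$ and of the messages requested earlier, since fixing the messages fixes such a sequence. A repeated request can be replaced by a fresh dummy request.}
\begin{equation}\label{eq:privacy}
\text{[Privacy]}\qquad \text{the law of }(\bm Q_\cT,\bm A_\cT,\bm W_{[K]})\text{ does not depend on }(S,\Theta_1,\dots,\Theta_P).
\end{equation}

Let $D_s$ be the expected number of bits downloaded in stage $s$, and let $D=\sum_sD_s$. By \eqref{eq:privacy}, these numbers do not depend on $S$ or on the requests. A rate is achievable if it is the limit of $PBL/D$ along a sequence of schemes, with $L\to\infty$, that satisfy both constraints. The \emph{capacity} $C$ is the supremum of achievable rates.

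To model a user who does not plan ahead, take $B=1$ and $P=K'$, and omit stage $0$. Call $(d_1,\dots,d_{K'})$ achievable if $D_s/L\to d_s$ for every $s$ along such a sequence of schemes. The \emph{greedy costs} $(d_1^*,\dots,d^*_{K'})$ are the lexicographically smallest achievable vector. Thus the first request is served as cheaply as possible, the second as cheaply as possible subject to that, and so on.

\section{Main Results}\label{sec:results}
We begin with the capacity for one message per request.

\begin{theorem}\label{thm:1}
For $B=1$ and all $K,M,N,T,P$,
\begin{equation}
C=\frac{P}{P+\tau+\tau^2+\cdots+\tau^{K-M-P}},\qquad \tau=\frac{PT}{N+(P-1)T}.
\end{equation}
For $T<N$ this equals $(1-t)/(1-t\,\tau^{K-M-P})$.
\end{theorem}

We make three observations.
\begin{enumerate}
\item For $P=1$ we have $\tau=T/N$ and $C=\Psi(T/N,K-M)$, which is Theorem~1 of \cite{CWJ}. Our converse allows many rounds, and it holds even if $S$ is public.
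\item For $T<N$, the optimal scheme downloads $\tau+\cdots+\tau^{K'}$ message lengths in stage $0$, and $1-\tau^{K'-s+1}$ in stage $s\ge1$. Every request therefore costs less than the message it retrieves.
\item The savings persist in large libraries. If $T<N$, $K'\to\infty$ and $P/K'\to a\in(0,1]$, then
\[
C\to\frac{1-t}{1-t\exp\left(-\frac{(1-a)(1-t)}{at}\right)}.
\]
This exceeds both the rate $1-t$ of separate retrievals and the rate $a$ of downloading everything, whenever $a<1$.
\end{enumerate}

The next theorem covers batches. For real $m\ge0$ put $\varphi(m)=\tau(1-\tau^m)/(1-\tau)$, or $\varphi(m)=m$ if $\tau=1$. Let $\overline\varphi(m)=\varphi(\lfloor m\rfloor)+(m-\lfloor m\rfloor)\tau^{\lfloor m\rfloor+1}$ be its linear interpolation between integers.

\begin{theorem}\label{thm:2}
For all parameters, with $m=K'/B-P$,
\begin{equation}
\frac{P}{P+\varphi(m)}\le C\le\frac{P}{P+\overline\varphi(m)}.
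\end{equation}
The upper bound is the capacity if $B$ divides $K-M$ or if $K-M\le(P+1)B$.
\end{theorem}

Theorem~\ref{thm:1} is the case $B=1$. Two further consequences follow.
\begin{enumerate}
\item For $P=T=1$ and $M=0$, the two exact ranges are those of \cite{BU}.
\item Adaptivity has a price. Let $T<N$ and $2\le P<K'$. Retrieving $P$ messages in a single batch has capacity at least $(1-t)/(1-t\cdot t^{(K'-P)/P})$. This is strictly larger than the capacity in Theorem~\ref{thm:1}, because $\tau^{-P}=(1+\frac{1-t}{Pt})^P>1/t$.
\end{enumerate}

The scheme for Theorem~\ref{thm:1} depends on $P$. The last theorem gives the costs without such foresight.

\begin{theorem}\label{thm:3}
For $T<N$ and $1\le s\le K-M$, the greedy costs are
\begin{equation}\label{eq:greedy}
d_s^*=\frac{\Pr\{\mathrm{Bin}(K-M,\,1-T/N)\ge s\}}{1-T/N}.
\end{equation}
\end{theorem}

\begin{enumerate}
\item Consider independent trials with success probability $1-t$. By Wald's identity, $d_1^*+\cdots+d_s^*$ is the expected number of trials needed for $s$ successes, capped at $K'$. For $s=1$ this is $1/\Psi(t,K')$.
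\item Take $N=2$, $T=1$, $M=0$, and $50$ requests out of $100$ messages. Running the scheme of \cite{CWJ} for each request costs about $100$ message lengths. The greedy user pays about $96.0$, the optimal adaptive user about $81.4$, and a user who knows all its requests in advance pays $75$.
\item All three theorems extend to arbitrary collusion patterns (Section~\ref{sec:pattern}).
\end{enumerate}

\section{Proof of Theorems \ref{thm:1} and \ref{thm:2}}\label{sec:main}
\subsection{Achievability}
In the schemes, messages are vectors over a sufficiently large finite field $\F$ of characteristic $2$, and lengths are counted in symbols. If $T=N$, the user downloads from one database $K'$ parity symbols of a systematic MDS code applied to the $K$ messages. Together with $\bm W_S$ these reveal everything, at the required rate $PB/K'$. So assume $T<N$. We give two examples with $B=1$ before the general scheme.

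\subsubsection{Example with $(K,M,N,T,P)=(3,0,2,1,2)$}
Here $\tau=2/3$. Let $a_i,b_i,c_i$, $i\in[6]$, be the symbols of the three messages after private random permutations. Suppose the user requests $a$ and then $b$.
\[
\begin{array}{|c|c|c|}\hline
\text{Stage}&\text{DB}_1&\text{DB}_2\\\hline
0&a_1,a_2,b_1,b_2,c_1,c_2&a_3,a_4,b_3,b_4,c_3,c_4\\
1&a_5+b_3+c_3&a_6+b_1+c_1\\
2&a_3+b_5+c_4&a_1+b_6+c_2\\\hline
\end{array}
\]
Symbols bought from one database mask the later queries to the other. Whatever the requests are, each database sees four distinct symbols of every message in the same pattern. The user obtains $12$ desired symbols from $16$, so the rate is $3/4=2/(2+\tau)$.

\subsubsection{Example with $(K,M,N,T,P)=(2,0,2,1,1)$}
In general, stage $0$ also contains sums. This example shows how they are used when $a$ is requested.
\[
\begin{array}{|c|c|c|}\hline
\text{Stage}&\text{DB}_1&\text{DB}_2\\\hline
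0&a_1,\ b_1,\ a_2+b_2&a_3,\ b_3,\ a_4+b_4\\
1&a_5,\ b_4,\ a_6+b_3&a_7,\ b_2,\ a_8+b_1\\\hline
\end{array}
\]
A new sum that contains $a$ delivers a fresh symbol. A new sum that avoids $a$ releases a symbol from an old sum: $b_4$ releases $a_4$, and $b_2$ releases $a_2$. Thus all six symbols downloaded in stage $1$ are useful.

\subsubsection{Arbitrary $(K,M,N,T,P,B)$}\label{sec:scheme}
{\bf Parameters.} Put $\alpha=PT$ and $\beta=N-T$. Then
\begin{equation}\label{eq:ab}
T(\alpha+P\beta)=N\alpha,\qquad \frac{\beta}{\alpha}=\frac{1-\tau}{\tau}.
\end{equation}
We need positive integers $x_0,\dots,x_K$, all divisible by $B!$, with the following properties. With $X=\sum_{V\subseteq[K]}x_{|V|}$ and $L=N\beta X/B$,
\begin{align}
\sum_{i=0}^B\binom Bi x_{j+i}&=\frac{x_j}{\tau}\qquad(0\le j\le K-B),\label{eq:rec}\\
N\alpha\sum_{V\ni k}x_{|V|}&\le L\qquad(k\in[K]).\label{eq:room}
\end{align}
The real numbers $x_j=z^j$, with $z=\tau^{-1/B}-1$, satisfy \eqref{eq:rec}. For them, the ratio of the two sides of \eqref{eq:room} is
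\[
\frac{\tau}{1-\tau}\,B(1-\tau^{1/B})<\frac{\tau\ln(1/\tau)}{1-\tau}<1 .
\]
The system \eqref{eq:rec} is homogeneous with rational coefficients, so rational solutions are dense among real ones. After scaling, we obtain the required integers, with ratios as close as we like to those of $(z^j)$. For $B=1$ the ratios can be exact.

For disjoint $U,Z\subseteq[K]$, let $x(U,Z)$ be the sum of $x_{|V|}$ over all $V$ with $V\setminus Z=U$. If $\Theta$ has size $B$ and is disjoint from $U\cup Z$, then \eqref{eq:rec} gives
\begin{equation}\label{eq:merge}
x(U,Z\cup\Theta)=x(U,Z)/\tau .
\end{equation}
In particular, the sets $V$ that meet $\Theta$ have total weight $(1-\tau)X$.

\medskip\noindent{\bf Scheme description.} The user draws independent uniform invertible $L\times L$ matrices $\bm\Pi_k$, once for all stages, and sets $\widetilde{\bm W}_k=\bm\Pi_k\bm W_k$. A \emph{sum of type $V$} is an expression $\sum_{k\in V}v_k^\top\widetilde{\bm W}_k$. The user asks for it by sending the rows $v_k^\top\bm\Pi_k$. For each nonempty $V$, every database is asked for $\alpha x_{|V|}$ sums of type $V$ in stage $0$, and for $\beta x_{|V|}$ in each later stage. Types are listed in a fixed order. It remains to choose the vectors $v_k$.

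The sums of stage $0$ are called \emph{hints}. Let $\cH$ be the set of hints from all databases, and $V_h$ the type of hint $h$. For each $k$, the hints that involve message $k$ use distinct unit vectors $v_k=e_{k,h}$. This is possible by \eqref{eq:room}. For $y\in\F^{\cH}$ define
\[
E_ky=\sum_{h:\,k\in V_h}y_he_{k,h}.
\]

Let $Z_s=S\cup\Theta_1\cup\dots\cup\Theta_s$, with $Z_0=S$. For nonempty $U\subseteq\overline{Z_s}$, let $\cH_s(U)$ be the set of hints with $V_h\setminus Z_s=U$. It has $N\alpha\,x(U,Z_s)$ elements. In stage $s\ge1$, a sum of type $V$, with $U=V\setminus Z_s$, is formed as follows.
\begin{itemize}
\item If $U\neq\emptyset$, choose a vector $y$ supported on $\cH_s(U)$, and put $v_k=E_ky$ for all $k\in U$.
\item For $k\in V\cap Z_s$, choose any $v_k\in\F^L$.
\end{itemize}
To a hint $h$ we attach the $h$-th unit vector as its $y$. Write $u_h=\sum_{k\in V_h\cap\Theta_s}e_{k,h}^\top\widetilde{\bm W}_k$ for the part of $h$ that is requested in stage $s$.

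\begin{lemma}\label{lem:choice}
The vectors of each stage $s\ge1$ can be chosen, as functions of $(S,\Theta_1,\dots,\Theta_s)$, so that the following hold for all $T$-sets $\cT$ and all nonempty $U\subseteq\overline{Z_s}$.
\begin{enumerate}
\item[(a)] The vectors $y$ of the sums with $V\setminus Z_s=U$ sent to $\cT$ in stages $0$ to $s$ are linearly independent.
\item[(b)] For each $k\in[K]$, the vectors $v_k$ of the sums sent to $\cT$ in stages $0$ to $s$ are linearly independent.
\item[(c)] Take one row for each sum of stage $s$ with $V\setminus Z_{s-1}=U$, and one column for each $h\in\cH_s(U)$ whose type meets $\Theta_s$. The matrix of entries $y_h$ is invertible.
\item[(d)] Take the forms $u_h$ of the hints whose types meet $\Theta_s$, and the forms $\sum_{k\in V\cap\Theta_s}v_k^\top\widetilde{\bm W}_k$ of the sums of stage $s$ whose types meet $\Theta_s$. Together they determine $\bm W_{\Theta_s}$.
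\end{enumerate}
\end{lemma}
\begin{proof}
Properties (a) and (b) hold for $s=0$. We proceed by induction. For $k\notin Z_s$, property (b) follows from (a). Indeed, the sets $\cH_s(U)$ with $U\ni k$ are disjoint, and $E_k$ is injective on vectors supported on their union.

We check that each remaining condition, for each $\cT$, $U$ and $k$ separately, can be met by some choice of the free vectors.

For (a), the earlier sums split according to $V\setminus Z_{s-1}=U\cup I$, where $I\subseteq\Theta_s$. The vectors in each class are independent by induction, and are supported on $\cH_{s-1}(U\cup I)$. These supports are disjoint subsets of $\cH_s(U)$, so all the earlier vectors are independent. Including stage $s$, the number of vectors is $T(\alpha+s\beta)\,x(U,Z_s)$. By \eqref{eq:ab} this is at most $|\cH_s(U)|$, so the family can be extended.

For (b) with $k\in Z_s$, the earlier vectors are independent and the new ones are unrestricted. Their total number is $T(\alpha+s\beta)\sum_{V\ni k}x_{|V|}$, which is at most $L$ by \eqref{eq:ab} and \eqref{eq:room}.

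In (c), there are $N\beta\,x(U,Z_{s-1})$ rows and $N\alpha\,[x(U,Z_s)-x(U,Z_{s-1})]$ columns. These numbers are equal by \eqref{eq:ab} and \eqref{eq:merge}, and all the entries are free.

In (d), the number of forms is $N(\alpha+\beta)(1-\tau)X=N\beta X=BL$. For each nonempty $I\subseteq\Theta_s$, divide the forms $u_h$ that involve exactly the messages in $I$ equally among the members of $I$. Do the same with the new forms. By symmetry, each message receives $L$ forms. If $u_h$ is given to message $k$, call $e_{k,h}$ its pivot. A pivot occurs in no other $u_{h'}$. Message $k$ has as many non-pivot coordinates as it has received new forms. Let these forms be exactly those coordinates, with zero coefficients on the other messages. The new forms then reveal all the non-pivot coordinates, and the $u_h$ reveal the pivots.

Each condition is therefore implied by the nonvanishing of a minor, which is a nonzero polynomial in the free entries. The degree of the product of these minors is bounded in terms of the parameters alone. Over a large enough field the product is nonzero at some point.
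\end{proof}

Finally, we remove known sums as in \cite{CWJ}. Suppose a database is asked for $p_1$ sums in some stage. Some number $p_2$ of them involve only messages that the user already has: those in $Z_0$ in stage $0$, and those in $Z_{s-1}$ in stage $s\ge1$. The number $p_2$ depends only on the stage. The database encodes its sums with a fixed systematic $(2p_1-p_2,p_1)$ MDS code and returns only the $p_1-p_2$ parity symbols. The user can then recover all $p_1$ sums.

\medskip\noindent{\bf Privacy.} By Lemma~\ref{lem:choice}(b), the rows $v_k^\top\bm\Pi_k$ that $\cT$ receives over all the stages form a uniformly random linearly independent list of fixed length. The lists for different $k$ are independent of each other and of the messages. The types and the MDS codes are fixed. This proves \eqref{eq:privacy}.

\medskip\noindent{\bf Correctness.} Consider stage $s$, when the user knows $\bm W_{Z_{s-1}}$ and all the hints. If $V_h\subseteq Z_s$, it obtains $u_h$ directly from hint $h$. Now take a new sum, and subtract from it the combination of hints with coefficients $y$ (take $y=0$ if $V\subseteq Z_s$). All messages outside $Z_s$ cancel. After removing $\bm W_{Z_{s-1}}$, the user is left with
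\[
\sum_{k\in V\cap\Theta_s}v_k^\top\widetilde{\bm W}_k-\sum_h y_hu_h .
\]
By (c), the sums whose types avoid $\Theta_s$ reveal all the remaining $u_h$. The other sums then give the new forms in (d), and hence $\bm W_{\Theta_s}$.

\medskip\noindent{\bf Rate calculation.} The downloads are
\[
D_0=N\alpha\,[X-x(\emptyset,Z_0)],\qquad D_s=N\beta\,[X-x(\emptyset,Z_{s-1})]\quad(s\ge1).
\]
As the ratios of the $x_j$ approach those of $(z^j)$, we have $x(\emptyset,Z)/X\to\tau^{(K-|Z|)/B}$. Recall that $BL=N\beta X$ and $K'/B=m+P$. Hence
\begin{equation}
\frac{D}{BL}\to\frac{\tau}{1-\tau}\,(1-\tau^{m+P})+\sum_{s=1}^P(1-\tau^{m+P-s+1})=P+\varphi(m).
\end{equation}
This proves the lower bound on $C$. It matches the upper bound whenever $m$ is an integer, and in particular for $B=1$.

\subsubsection{The case $K-M\le(P+1)B$}
Here we generalize the first example. Let $L=N(\alpha+\beta)$, so that $N\alpha=\tau L$, and precode as before. In stage $0$ each database is asked for $\alpha$ symbols of every $\widetilde{\bm W}_k$, so that the user learns the first $N\alpha$ symbols of each. After the known symbols are removed, this costs $K'N\alpha$.

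Fix distinct $\gamma_1,\dots,\gamma_K\in\F$. In stage $s$ each database is given $\beta$ tuples $(v_1,\dots,v_K)$ in precoded form. For each tuple it returns the $B$ symbols $\sum_k\gamma_k^i\,v_k^\top\widetilde{\bm W}_k$, for $0\le i<B$. For $k\notin Z_s$ the vector $v_k$ is supported on the first $N\alpha$ coordinates, and otherwise it is unrestricted.

A $T$-set sees at most $T(\alpha+P\beta)=N\alpha$ vectors of each message. So, as in Lemma~\ref{lem:choice}, we can keep these vectors independent, which gives privacy. At the same time we can make the $N\beta$ new vectors of each $k\in\Theta_s$ complete the first $N\alpha$ unit vectors to a basis. The user knows every term with $k\notin\Theta_s$. It solves a Vandermonde system for each tuple and decodes $\bm W_{\Theta_s}$. The download is
\[
K'N\alpha+PBN\beta=BL\,(P+\tau m),
\]
and $\tau m=\overline\varphi(m)$ for $m\le1$.

\subsection{Converse}
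Fix $S$. For a request sequence $\Theta$ and a set $U\subseteq[K]\setminus S$ of messages regarded as unknown, define
\begin{align}
J_s^\Theta(U)&=H(\bm A^{s}\mid\bm\Gamma,\bm W_{\overline U}),\\
G_s(U)&=\binom NT^{-1}\sum_{|\cT|=T}\ \sum_{r\text{ in stages }0,\dots,s}H(\bm A_{\cT,r}\mid\bm Q_{\cT,\le r},\bm A_{\cT,<r},\bm W_{\overline U}),\label{eq:G}
\end{align}
with $J_{-1}^\Theta=G_{-1}=0$. The quantity $J$ measures what the user has collected, and $G$ measures what a colluding set has supplied. Two facts drive the proof. By privacy, $G_s(U)$ does not depend on $\Theta$. Because later requests are not yet known, $J_s^\Theta(U)$ depends only on $\Theta_1,\dots,\Theta_s$.

\begin{lemma}\label{lem:GJ}
For all $\Theta$, $U$ and $0\le s\le P$,
\begin{align}
G_s(U)&\le J_s^\Theta(U),\label{eq:GleJ}\\
J_s^\Theta(U)-J_{s-1}^\Theta(U)&\le\frac NT\,[G_s(U)-G_{s-1}(U)].\label{eq:han}
\end{align}
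\end{lemma}
\begin{proof}
The answers are functions of $\bm\Gamma$ and the messages, and $\bm\Gamma$ is independent of the messages. Hence $J_s^\Theta(U)=I(\bm W_U;\bm A^{s},\bm\Gamma\mid\bm W_{\overline U})$. The queries and answers of $\cT$ through stage $s$ are functions of $(\bm A^{s},\bm\Gamma,\bm W_S)$. Apply data processing and the chain rule, and drop the terms that correspond to queries. This gives
\[
J_s^\Theta(U)\ge\sum_{r}I(\bm W_U;\bm A_{\cT,r}\mid\bm Q_{\cT,\le r},\bm A_{\cT,<r},\bm W_{\overline U}).
\]
An answer is determined by the messages and the queries, so each term equals the corresponding entropy in \eqref{eq:G}. Averaging over $\cT$ proves \eqref{eq:GleJ}.

The left side of \eqref{eq:han} is the sum of $H(\bm A_{[N],r}\mid\bm A_{[N],<r},\bm\Gamma,\bm W_{\overline U})$ over the rounds of stage $s$. By Han's inequality, each term is at most $N/T$ times the average over $\cT$ of $H(\bm A_{\cT,r}\mid\bm A_{[N],<r},\bm\Gamma,\bm W_{\overline U})$. The variables in this conditioning determine those in the conditioning of \eqref{eq:G}. This proves \eqref{eq:han}.
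\end{proof}

\subsubsection{Converse for $(K,M,N,T,P)=(3,0,2,1,2)$}
Let $B=1$ and $U=\{3\}$, and omit $U$ from the notation. Write $J_s$ for the sequence of requests $(1,2)$. The user might instead have requested message $3$ in stage $1$, or in stage $2$ after message $1$. In either case the answers would then have entropy at least $L-o(L)$ given $\bm\Gamma$ and $\bm W_{\{1,2\}}$. Applying \eqref{eq:han} to each stage gives, up to $o(L)$,
\[
2G_0\ge J_0,\qquad 2(G_1-G_0)\ge L-J_0,\qquad 2(G_2-G_1)\ge L-J_1 .
\]
Add these, and use $G_2\le J_2$ and $J_1\le J_2$. We get $3J_2\ge2L-o(L)$. So $D\ge2L+J_2-o(L)\ge8L/3-o(L)$, which matches the first example.

\subsubsection{Converse for Arbitrary $(K,M,N,T,P,B)$}
For $0\le j\le K'-sB$, choose $(U,\Theta_1,\dots,\Theta_s)$ uniformly among tuples of \emph{disjoint} subsets of $[K]\setminus S$ of sizes $j,B,\dots,B$. Let $J_s(j)$ and $G_s(j)$ be the averages of $J_s^\Theta(U)$ and $G_s(U)$. Note that $J_s(0)=0$.

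\begin{lemma}\label{lem:step}
Let $1\le s\le P$. In (a) and (b), let $b=\min(B,j)$.
\begin{enumerate}
\item[(a)] For $1\le j\le K'-sB$,
\[
\tfrac NT\,[G_s(j)-G_{s-1}(j)]\ge bL+J_s(j-b)-J_{s-1}(j)-o(L).
\]
\item[(b)] For $1\le j\le K'-PB$, we have $J_s(j)-J_s(j-b)\le J_P(j)-J_P(j-b)$.
\item[(c)] $D_0+\dots+D_s\ge sBL+J_s(K'-sB)-o(L)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Draw $U$ and the requests as above, and let $U'$ be a uniform $b$-subset of $U$.

(a) Form $\Theta'$ from $\Theta$ by replacing $b$ random elements of $\Theta_s$ with $U'$. The two sequences agree before stage $s$, so $J_{s-1}^{\Theta'}(U)=J_{s-1}^{\Theta}(U)$. Under $\Theta'$ the messages in $U'$ are decoded in stage $s$. By \eqref{eq:correct},
\[
J_s^{\Theta'}(U)=I(\bm W_{U'};\bm A^{s}\mid\bm\Gamma,\bm W_{\overline U})+J_s^{\Theta'}(U\setminus U')\ge bL+J_s^{\Theta'}(U\setminus U')-o(L).
\]
Insert this in \eqref{eq:han} for $\Theta'$, and average. By symmetry, $(U\setminus U',\Theta'_1,\dots,\Theta'_s)$ is a uniform tuple of disjoint sets of sizes $j-b,B,\dots,B$. So the last entropy averages to $J_s(j-b)$.

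(b) Draw all $P$ requests disjoint from $U$. The left side is the average of $I(\bm W_{U'};\bm A^{s}\mid\bm\Gamma,\bm W_{\overline U})$ under $\Theta$. This can only grow when $\bm A^{s}$ is replaced by $\bm A^{P}$.

(c) The user knows the length of each answer before receiving it, so $D_0+\dots+D_s\ge H(\bm A^{s}\mid\bm\Gamma,\bm W_S)$. By \eqref{eq:correct}, this is at least $sBL+J_s^\Theta(U)-o(L)$, where $U$ consists of the messages outside $S$ that have not been requested. Now average over $\Theta$.
\end{proof}

Let $1\le j\le K'-PB$ and $b=\min(B,j)$. Use \eqref{eq:GleJ}, then \eqref{eq:han} for stage $0$ and Lemma~\ref{lem:step}(a) for the other stages, and finally Lemma~\ref{lem:step}(b):
\begin{align}
\frac NT\,J_P(j)&\ge\frac NT\,G_P(j)\notag\\
&\ge J_0(j)+\sum_{s=1}^P\big[bL+J_s(j-b)-J_{s-1}(j)\big]-o(L)\notag\\
&=PbL+J_P(j-b)-\sum_{s=1}^{P-1}\big[J_s(j)-J_s(j-b)\big]-o(L)\notag\\
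&\ge PbL+P\,J_P(j-b)-(P-1)\,J_P(j)-o(L).
\end{align}
Since $P/(N/T+P-1)=\tau$, this says that
\begin{equation}
J_P(j)\ge\tau\,\big[bL+J_P(j-b)\big]-o(L).
\end{equation}
Iterating from $j=K'-PB=mB$ down to $0$ gives $J_P(mB)\ge BL\,\overline\varphi(m)-o(L)$. By Lemma~\ref{lem:step}(c),
\[
D\ge BL\,[P+\overline\varphi(m)]-o(L).
\]
This completes the proof of Theorems~\ref{thm:1} and~\ref{thm:2}. \qed

\subsection{Arbitrary Collusion Patterns}\label{sec:pattern}
Suppose privacy is required against the members of a family of sets that covers $[N]$. Following \cite{YLK}, let $\rho$ be the maximum of $\sum_ny_n$ over $y\ge0$ such that $\sum_{n\in\cT}y_n\le1$ for every member $\cT$. Then all three theorems hold with $N/T$ replaced by $\rho$. That is, $t=1/\rho$ and $\tau=P/(\rho+P-1)$.

For achievability, write an optimal solution as $y_n=w_n/T'$ with integers $w_n$ and $T'$. Let database $n$ play $w_n$ databases of a $T'$-private scheme with $\sum_nw_n=\rho T'$ databases.

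For the converse, linear programming duality gives weights $z_\cT\ge0$ of total $\rho$ that cover each database with weight at least $1$. In \eqref{eq:G}, average with the weights $z_\cT/\rho$. In Lemma~\ref{lem:GJ}, replace Han's inequality with the fractional covering inequality $H(\bm A_{[N],r}\mid\cdot)\le\sum_\cT z_\cT H(\bm A_{\cT,r}\mid\cdot)$ \cite{MT}. The converse proofs use the collusion pattern only through that lemma.

\section{Proof of Theorem \ref{thm:3}}\label{sec:greedy}
Let $\bm Y_s$ be the number of failures before the $s$-th success in independent trials with success probability $1-t$. Put $f_s(j)=\E\min(\bm Y_s,j)$. Then $f_0(j)=f_s(0)=0$, and conditioning on the first trial gives
\begin{equation}\label{eq:f}
f_s(j)=t\,[1+f_s(j-1)]+(1-t)\,f_{s-1}(j)\qquad(s,j\ge1).
\end{equation}
Stop the trials at the $s$-th success or after $K'$ trials, whichever comes first. Wald's identity gives $(1-t)\,[s+f_s(K'-s)]=\E\min(\mathrm{Bin}(K',1-t),s)$. So \eqref{eq:greedy} is equivalent to
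\begin{equation}\label{eq:cum}
d_1^*+\dots+d_s^*=s+f_s(K'-s)\qquad(1\le s\le K').
\end{equation}
We first construct a scheme whose cumulative costs are at most these values. We then show that no achievable vector is lexicographically smaller.

\subsection{Achievability}
\subsubsection{One Request}
For $0\le i\le K-1$, put $m_i=(N-T)^iT^{K-1-i}$. Let $\theta$ be the requested index. Take the messages in a space of dimension $N^K$, identified with the direct sum of blocks $\F^{Nm_{|I|}}$, one for each $I\subseteq[K]\setminus\{\theta\}$. Precode all the messages with the \emph{same} uniformly random invertible matrix.

For each $i$, fix vectors in $\F^{Nm_i}$ as follows. Each database $n$ has vectors $p^i_{n,\mu}$ for $\mu\in[m_i]$. If $i\le K-2$, it also has vectors $q^i_{n,\mu}$ for $\mu\in[m_{i+1}]$. We choose them so that any $Nm_i$ of the vectors with superscript $i$ form a basis.

For database $n$, a proper subset $I\subset[K]$ and $\mu\in[m_{|I|}]$, define a linear functional $\lambda_n(I,\mu)$ on precoded messages:
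\begin{itemize}
\item if $\theta\notin I$, it is the inner product with $p^{|I|}_{n,\mu}$ in block $I$;
\item if $\theta\in I$, it is the inner product with $q^{|I|-1}_{n,\mu}$ in block $I\setminus\{\theta\}$.
\end{itemize}
The query to database $n$ lists these functionals, composed with the precoder. The database computes
\begin{equation}\label{eq:koszul}
\sum_{k\in V}\lambda_n(V\setminus\{k\},\mu)(\widetilde{\bm W}_k),\qquad\emptyset\ne V\subseteq[K],\quad\mu\in[m_{|V|-1}].
\end{equation}

We have $T(m_i+m_{i+1})=Nm_i$. So for $i\le K-2$, the vectors of any $T$ databases form a basis of $\F^{Nm_i}$, and for $i=K-1$ they are independent. Hence the functionals of a $T$-set are linearly independent. After precoding, their law does not depend on $\theta$.

For nonempty $V\not\ni\theta$ and $y\in\F^{Nm_{|V|-1}}$, let $\sigma(V,y)$ be the sum over $k\in V$ of the inner product of $y$ with block $V\setminus\{k\}$ of $\widetilde{\bm W}_k$. In \eqref{eq:koszul}, the sum of type $V$ is $\sigma(V,p^{|V|-1}_{n,\mu})$. The sum of type $V\cup\{\theta\}$ is $\sigma(V,q^{|V|-1}_{n,\mu})$ plus the inner product of $p^{|V|}_{n,\mu}$ with block $V$ of $\widetilde{\bm W}_\theta$. The sums of type $\{\theta\}$ reveal block $\emptyset$ of $\widetilde{\bm W}_\theta$. The vectors $p^i_{n,\mu}$ of all $N$ databases form a basis. We conclude the following.
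\begin{enumerate}
\item[(i)] The sums of all $N$ databases determine every $\sigma(V,y)$, and hence $\bm W_\theta$.
\item[(ii)] Modulo $\bm W_\theta$, the sums of any $T$ databases span the same space as those of all $N$, namely the span of the $\sigma(V,y)$.
\end{enumerate}

\subsubsection{Successive Requests}
Let each message be a tensor in $(\F^{N^K})^{\otimes K'}$, so that $L=N^{KK'}$. In stage $s$, apply the above scheme for the request $\theta_s$ along the $s$-th tensor direction. Use a fresh precoder, and the same query for all the fibers in that direction. The precoders are independent, so the whole sequence is private. We now show that the resulting sums are highly redundant.

\begin{lemma}\label{lem:rank}
Modulo $\bm W_S$, the sums of stages $1$ to $s$ have rank at most $L\,[s+f_s(K'-s)]$.
\end{lemma}
\begin{proof}
By (i), the sums determine the $s$ requested messages. Relabel the messages outside $S$ that have not been requested as $1,\dots,j$, where $j=K'-s$, and set all the other messages to zero. It suffices to show that the resulting system, in $jL$ unknowns, has rank at most $Lf_s(j)$. By (ii), we may keep only the sums of one fixed $T$-set $\cT$.

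{\it Coordinates.} In each direction $r\le s$, the functionals of $\cT$ are independent. For each proper subset $I$ there are $(N-T)^{|I|}T^{K-|I|}$ of them. Complete them to a basis with $(N-T)^K$ further functionals, labeled by $I=[K]$. A coordinate of a message is now labeled by sets $I_1,\dots,I_s$, by multiplicity indices whose ranges depend only on the sizes $|I_r|$, and by indices in the other directions. For a uniformly random coordinate, the events $\{k\in I_r\}$ are independent and each has probability $1-t$.

Fix the sizes $|I_r|$ and all the indices. The corresponding part of message $k$ is an element $w_k$ of the commutative ring
\[
\F[\eta_{r,c}:r\in[s],\,c\in[K]]\,/\,(\eta_{r,c}^2),
\]
where $(I_1,\dots,I_s)$ stands for the monomial $\prod_r\prod_{c\in I_r}\eta_{r,c}$. By \eqref{eq:koszul}, the sums of stage $r$ are the coefficients of $\sum_k\eta_{r,k}w_k$. So the kernel of the system consists, in each such part, of the solutions of
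\begin{equation}\label{eq:ker}
\sum_{k=1}^j\eta_{r,k}w_k=0\qquad(r\in[s]).
\end{equation}

{\it Solutions.} Call a pair $(k,\omega)$, where $\omega$ is a monomial, \emph{free} if $\omega=\omega'\,\eta_{1,c_1}\cdots\eta_{s,c_s}$ for some $k\le c_1\le\dots\le c_s\le j$. For a free pair, fix such a factorization and define
\[
w_l=\omega'\sum\eta_{1,a_1}\cdots\eta_{s,a_s}\qquad(l\in[j]).
\]
The sum runs over the distinct tuples $(a_1,\dots,a_s)$ for which $(l,a_1,\dots,a_s)$ is a rearrangement of $(k,c_1,\dots,c_s)$. This solves \eqref{eq:ker}. Indeed, the terms with $l=a_r$ vanish, and the others cancel in pairs on exchanging $l$ and $a_r$, because the characteristic is $2$.

Define the leading term of a solution by taking the smallest $l$ with $w_l\neq0$, and then the largest monomial of $w_l$. Monomials are ordered lexicographically, with $\eta_{1,1}>\eta_{1,2}>\dots>\eta_{2,1}>\cdots$. The sorted arrangement is the leading one, so the solution above has leading term $(k,\omega)$. Solutions with distinct leading terms are independent. Hence the dimension of the kernel is at least the number of free pairs, summed over all the parts.

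{\it Counting.} Fix $k$ and take a uniformly random coordinate. Start a path at $(r,c)=(1,k)$. Move to $(r+1,c)$ if $c\in I_r$, and to $(r,c+1)$ otherwise. Each step examines a new event. If the path passes row $s$ before it passes column $j$, then the pair is free. This happens with probability $\Pr\{\bm Y_s\le j-k\}$. The kernel therefore has dimension at least
\[
L\sum_{k=1}^j\Pr\{\bm Y_s\le j-k\}=L\,\E\max(j-\bm Y_s,0)=L\,[j-f_s(j)].\qedhere
\]
\end{proof}

It remains to download only the new information. Let $\delta_{s,n}$ be the rank that database $n$ adds in stage $s$, modulo $\bm W_S$, the earlier stages, and databases $1,\dots,n-1$ in the same stage. This number does not depend on the precoders, which only change bases. It does not depend on $S$ or on the requests either, because the construction is symmetric in the message labels.

Database $n$ returns $\delta_{s,n}$ fixed linear combinations of its sums. For each of the finitely many values of $S$, the requests and the precoders, these combinations add the full rank $\delta_{s,n}$ unless a certain nonzero polynomial in their coefficients vanishes. Take the coefficients and the message symbols in a large extension of $\F$, and keep the precoders over $\F$. Ranks are unchanged, and one choice of coefficients works in every case. The user recovers all the sums, and privacy is unaffected. By Lemma~\ref{lem:rank},
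\[
D_1+\dots+D_s\le L\,[s+f_s(K'-s)]\qquad\text{for every }s .
\]

\subsection{Converse}
Take an achievable vector $(d_s)$. The quantities $G_s(j)/L$ and $J_s(j)/L$ lie in $[0,K]$, so along a subsequence they have limits $g_s(j)$ and $h_s(j)$. Say that stage $s$ is \emph{tight} if $g_s(j)=h_s(j)=f_s(j)$ for all $0\le j\le K'-s$. Stage $0$ is empty, and hence tight.

Suppose stage $s-1$ is tight, and put $e(j)=h_s(j)-f_s(j)$. Then $e(0)=0$. For $1\le j\le K'-s$, inequality \eqref{eq:GleJ}, Lemma~\ref{lem:step}(a) and \eqref{eq:f} give
\[
h_s(j)\ge g_s(j)\ge f_{s-1}(j)+t\,[1+h_s(j-1)-f_{s-1}(j)]=f_s(j)+t\,e(j-1).
\]
Thus $e(j)\ge t\,e(j-1)\ge0$. By Lemma~\ref{lem:step}(c),
\[
d_1+\dots+d_s\ge s+f_s(K'-s)+e(K'-s).
\]
So the cumulative cost is at least the value in \eqref{eq:cum}. If it equals that value, then $e(K'-s)=0$. This forces $e(j)=0$ for all $j\le K'-s$, and so stage $s$ is tight.

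By induction, at the first $s$ where an achievable vector differs from \eqref{eq:greedy}, it is larger. The scheme above never exceeds the cumulative costs in \eqref{eq:cum}, so it attains \eqref{eq:greedy} exactly. \qed

\section{Conclusion}\label{sec:concl}
We have determined the capacity of $T$-private information retrieval for any number of adaptive requests, and the exact cost of each request for a user who does not plan ahead. These results measure the value of side information that is obtained from the databases themselves and then reused. The two optima differ: for two requests out of three messages at two non-colluding databases, they are $8/3$ and $11/4$ message lengths. The full region of per-stage costs between them remains open. So does the capacity for the batch sizes not covered by Theorem~\ref{thm:2}, which includes the open cases of multi-message PIR. Adaptive requests to coded or secure storage are a further direction.

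\end{document}
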